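\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}

\begin{document}

\title[A residue proof of Baernstein's conjecture]
{A Residue Proof of Baernstein's Quasi-Norm Monotonicity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 30A10, 30C10; Secondary 26D15}

\keywords{Baernstein conjecture; integral means; unimodular zeros; residue theorem; Abel transform}

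\begin{abstract}
Let $p$ be a polynomial of degree $n\ge1$ that vanishes only on the unit
circle, and let $\norm p_r$ be its $L^r$ mean on that circle. Baernstein
conjectured, and Zhang recently proved, that $\norm p_r/\norm{1+z^n}_r$ is a
nondecreasing function of $r\in[0,\infty]$. We give a short elementary proof.
The residue theorem shows that an Abel transform of the distribution of $|p|$
takes values in $[0,1]$, and the conjecture follows by comparing two moments
of this transform. The same argument determines all cases of equality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Baernstein's conjecture and its equality cases}

Write $\D$ for the open unit disk, $\T$ for the unit circle, and $m$ for arc
length on $\T$ divided by $2\pi$. The integral means of a nonzero polynomial
$f$ are
\[
 \norm f_r=\left(\int_\T|f|^r\dd m\right)^{1/r}\quad(0<r<\infty),
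 \qquad
 \norm f_0=\exp\int_\T\log|f|\dd m,
 \qquad
 \norm f_\infty=\max_\T|f|.
\]
The following statement was conjectured by Baernstein in 2008
\cite[Conjecture~2.2]{AM21} and first proved by Zhang
\cite[Theorem~1.1]{Zha26}. Our purpose is to give a simpler proof.

\begin{thm}[Baernstein's conjecture]\label{thm:main}
Suppose that $p$ is a complex polynomial of degree $n\ge1$ with every zero on
$\T$, and put $Q_n(z)=1+z^n$. Then
\begin{equation}\label{eq:main}
 \frac{\norm p_s}{\norm{Q_n}_s}\le\frac{\norm p_t}{\norm{Q_n}_t},
 \qquad 0\le s\le t\le\infty.
\end{equation}
\end{thm}

The proof has two by-products, which we record in
Section~\ref{sec:consequences}.
\begin{itemize}[leftmargin=*,itemsep=0.6ex]
\item Equality holds in \eqref{eq:main} for some pair $s<t$ only when
$p(z)=c(z^n-\omega)$ with $c\ne0$ and $|\omega|=1$.
\item The same polynomials are the only extremals, at any exponent, for the
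relative-entropy inequality associated with \eqref{eq:main}.
\end{itemize}

\subsection{Relation to earlier work}

Several cases of Theorem~\ref{thm:main} are older than the conjecture. The pair
$(s,t)=(0,\infty)$ follows from Visser's coefficient inequality \cite{Vis45},
the pair $(2,\infty)$ is due to O'Hara and Rodriguez \cite[Corollary~1]{OR74},
and the pairs with $s=0$ can be obtained from Arestov's inequalities
\cite{Are82}. The infinitesimal form of \eqref{eq:main} at the exponent $2$ is
the entropy conjecture of Agler and McCarthy \cite{AM21}, which Lei and Zhang
\cite{LZ26} established together with its equality cases.

The only earlier proof of the full theorem known to us is Zhang's \cite{Zha26}.
For simple zeros, it writes $p=q(1+B)$ with $B$ a finite Blaschke product,
differentiates in the exponent, and bounds the derivative from below by a
weighted Dirichlet integral. Most of the effort goes into showing that the
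weight is positive. This takes coefficient estimates for exponents up to $2$,
and principal-value transforms, a series decomposition and an induction for
larger exponents. Multiple zeros are then reached by approximation. The proof
below needs none of these steps, and it treats all positive finite exponents
and all multiplicities at once.

Our tools are classical. The sign of the logarithmic derivative in
\eqref{eq:sign} is the familiar fact behind the Erd\H{o}s--Lax inequality
\cite{Lax44}, and it is also used in \cite[Proposition~2.2]{Zha26}. The integrals
in \eqref{eq:arcsine} and Lemma~\ref{lem:moments} are standard identities for
the arcsine law; versions of them serve a different purpose in
\cite[Lemma~5.3]{Zha26}. The last step is a well-known comparison between the
moments of a bounded function and those of an indicator function; see Milman
and Pajor \cite[Lemma~2.1]{MP89}. Nazarov and Podkorytov \cite{NP00} compare
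$L^r$ norms by a related sign-change argument for distribution functions. All
of these facts are proved where they are needed. The contribution of this note
is the bound in Proposition~\ref{prop:bound}, together with the observation that
it implies the conjecture.

\subsection{Strategy of the proof}

The central object is the Abel transform
\begin{equation}\label{eq:A}
 A_p(x):=\int_{\{z\in\T:\,|p(z)|>x\}}\frac{|p|}{\sqrt{|p|^2-x^2}}\dd m,
 \qquad x>0.
\end{equation}
We proceed in three steps.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=*,itemsep=0.8ex]
\item \emph{Residues.}
For nonreal $\lambda$, the mean of $(1-\lambda/|p|^2)^{-1}$ over $\T$ equals $1$
plus a sum of residues with negative real parts (Section~\ref{sec:residue}).
\item \emph{Averaging.}
An average over $\lambda$ changes the power $-1$ into $-1/2$ and gives
$0\le A_p\le1$ (Section~\ref{sec:average}).
\item \emph{Moments.}
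The norm ratios in \eqref{eq:main} are given by the moments of $A_p$, and the
bounds $0\le A_p\le1$ force them to be nondecreasing
(Section~\ref{sec:completion}).
\end{enumerate}

\section{A uniform bound for the Abel transform}\label{sec:bound}

From now on,
\begin{equation}\label{eq:p}
 p(z)=\sum_{k=0}^na_kz^k=a_n\prod_{j=1}^n(z-\zeta_j),
 \qquad n\ge1,\quad a_n\ne0,\quad |\zeta_j|=1.
\end{equation}
The zeros need not be distinct.

\subsection{The residue inequality}\label{sec:residue}

The location of the zeros enters the proof of Theorem~\ref{thm:main} only
through the next lemma.

\begin{lem}\label{lem:residue}
For every $\lambda\in\C\setminus\R$,
\begin{equation}\label{eq:residue}
 \Rea\int_\T\frac{|p|^2}{|p|^2-\lambda}\dd m\le1.
\end{equation}
\end{lem}

\begin{proof}
If $z,\zeta\in\T$, then $|z-\zeta|^2=-(z-\zeta)^2/(\zeta z)$. Hence the rational
function
\[
 W(z):=|a_n|^2\prod_{j=1}^n\frac{-(z-\zeta_j)^2}{\zeta_jz}
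\]
equals $|p|^2$ on $\T$. It has a pole at $0$, and it is analytic and zero-free
in $\D\setminus\{0\}$. There we have
\begin{equation}\label{eq:sign}
 \Rea\frac{zW'(z)}{W(z)}
 =\sum_{j=1}^n\Rea\frac{z+\zeta_j}{z-\zeta_j}
 =\sum_{j=1}^n\frac{|z|^2-1}{|z-\zeta_j|^2}<0.
\end{equation}
In particular, all zeros of $W-\lambda$ in $\D$ are simple. There are none on
$\T$, where $W$ is real. Since $W/(W-\lambda)\to1$ as $z\to0$, the residue theorem
gives
\[
 \int_\T\frac{|p|^2}{|p|^2-\lambda}\dd m
 =\frac1{2\pi i}\oint_\T\frac{W(z)}{W(z)-\lambda}\,\frac{\mathrm dz}{z}
 =1+\sum_{\substack{0<|z|<1\\W(z)=\lambda}}\frac{W(z)}{zW'(z)}.
\]
By \eqref{eq:sign}, each term of the sum is the reciprocal of a number with
negative real part, and so has negative real part itself.
\end{proof}

\subsection{Passage to the square root}\label{sec:average}

With the principal branch of the square root,
\begin{equation}\label{eq:arcsine}
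 \frac2\pi\int_0^{\pi/2}\frac{\mathrm d\varphi}{1-w\sin^2\varphi}
 =(1-w)^{-1/2},
 \qquad w\in\C\setminus[1,\infty).
\end{equation}
For real $w<1$ this follows from the substitution $v=\tan\varphi$, and the
general case follows because both sides are analytic in $w$. We use this
formula to average \eqref{eq:residue}.

\begin{prop}\label{prop:bound}
For every $x>0$, one has $0\le A_p(x)\le1$.
\end{prop}

\begin{proof}
Only the upper bound needs proof. Let $\lambda\in\C\setminus\R$. At every point
of $\T$ where $p\ne0$, formula \eqref{eq:arcsine} gives
\[
 \left(1-\frac{\lambda}{|p|^2}\right)^{-1/2}
 =\frac2\pi\int_0^{\pi/2}\frac{|p|^2}{|p|^2-\lambda\sin^2\varphi}\dd\varphi.
\]
The integrand has modulus at most $|\lambda|/|\Ima\lambda|$, because the distance
from $|p|^2$ to the line $\R\lambda$ is $|p|^2|\Ima\lambda|/|\lambda|$. We may
therefore integrate over $\T$ and use Fubini's theorem. Applying
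Lemma~\ref{lem:residue} to each nonreal number $\lambda\sin^2\varphi$,
$0<\varphi\le\pi/2$, we obtain
\[
 \int_\T\Rea\left[\left(1-\frac{\lambda}{|p|^2}\right)^{-1/2}\right]\dd m\le1.
\]
This integrand is positive, since the branch is principal, so the bound
persists when we integrate only over $\{|p|>x\}$. Take $\lambda=x^2+i/k$ and let
$k\to\infty$. On that set the integrand tends pointwise to
$|p|/\sqrt{|p|^2-x^2}$, and Fatou's lemma gives $A_p(x)\le1$.
\end{proof}

\section{Moments and completion of the proof}\label{sec:completion}

Put
\[
 \Lambda(r):=\frac{2\norm p_r}{\norm{Q_n}_r},\qquad 0\le r\le\infty.
\]
We must show that $\Lambda$ is nondecreasing. The following identity expresses
it in terms of $A_p$.

\begin{lem}\label{lem:moments}
For $0<r<\infty$,
\begin{equation}\label{eq:moments}
 \Lambda(r)^r=r\int_0^\infty x^{r-1}A_p(x)\dd x.
\end{equation}
\end{lem}

\begin{proof}
Tonelli's theorem and the substitution $x=|p|u$ give
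\begin{equation}\label{eq:tonelli}
 r\int_0^\infty x^{r-1}A_p(x)\dd x=\kappa_r\norm p_r^r,
 \qquad\text{where}\quad
 \kappa_r:=\int_0^1\frac{ru^{r-1}}{\sqrt{1-u^2}}\dd u.
\end{equation}
We identify $\kappa_r$ by taking $p=Q_n$. Under $m$, the function $|Q_n|$ is
distributed as $2\cos\theta$ with $\theta$ uniform on $(0,\pi/2)$. Thus
$A_{Q_n}(x)=0$ for $x\ge2$, while for $0<x<2$ the substitution $v=2\sin\theta$
gives
\[
 A_{Q_n}(x)
 =\frac2\pi\int_0^{\arccos(x/2)}
   \frac{2\cos\theta\dd\theta}{\sqrt{4\cos^2\theta-x^2}}
 =\frac2\pi\int_0^{\sqrt{4-x^2}}\frac{\mathrm dv}{\sqrt{4-x^2-v^2}}=1.
\]
Hence \eqref{eq:tonelli} for $Q_n$ reads $2^r=\kappa_r\norm{Q_n}_r^r$, and
\eqref{eq:moments} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<s<t<\infty$, and set
\begin{equation}\label{eq:h}
 b:=\Lambda(s),\qquad h:=A_p-\mathbf 1_{(0,b)}.
\end{equation}
By Proposition~\ref{prop:bound}, $h\le0$ on $(0,b)$ and $h\ge0$ on $[b,\infty)$.
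By Lemma~\ref{lem:moments},
\[
 \int_0^\infty x^{r-1}h(x)\dd x=\frac{\Lambda(r)^r-b^r}{r},\qquad 0<r<\infty,
\]
and this vanishes at $r=s$. Therefore
\begin{equation}\label{eq:gap}
 \frac{\Lambda(t)^t-b^t}{t}
 =\int_0^\infty\bigl(x^{t-s}-b^{t-s}\bigr)\,h(x)\,x^{s-1}\dd x\ge0,
\end{equation}
because $x^{t-s}-b^{t-s}$ and $h(x)$ are both nonpositive for $x<b$ and both
nonnegative for $x\ge b$. Thus $\Lambda(t)\ge b=\Lambda(s)$.

For a nonzero polynomial $f$, the means $\norm f_r$ tend to $\norm f_0>0$ as
$r\downarrow0$ and to $\norm f_\infty$ as $r\to\infty$. These are the standard
limits of integral means \cite[Chapter~VI]{HLP52}, which apply because $f$ is
continuous and $\log|f|$ is integrable on $\T$. So $\Lambda$ is continuous at $0$
and at $\infty$, and it is nondecreasing on all of $[0,\infty]$.
\end{proof}

\section{Consequences}\label{sec:consequences}

Applications of Theorem~\ref{thm:main} to coefficients, derivatives and power
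sums can be found in \cite[Section~7]{Zha26}. Here we add two statements that
come from the identity in \eqref{eq:gap}.

\subsection{The cases of equality}

The norm ratio is either constant or strictly increasing.

\begin{cor}\label{cor:equality}
Let $p$ be as in \eqref{eq:p}, and let $0\le s<t\le\infty$. Equality holds in
\eqref{eq:main} if and only if $p(z)=c(z^n-\omega)$ with $c\ne0$ and $|\omega|=1$.
\end{cor}

\begin{proof}
Such a polynomial is a multiple of a rotation of $Q_n$, so it gives equality.
Conversely, suppose that $\Lambda(s)=\Lambda(t)$. Then $\Lambda$ is constant on
$[s,t]$, and we may assume that $0<s<t<\infty$. The nonnegative integrand in
\eqref{eq:gap} has integral zero, so $h=0$ almost everywhere.

By Lemma~\ref{lem:moments}, this gives $\Lambda(r)=b$ for all $0<r<\infty$, and
hence $\Lambda(2)=\Lambda(0)$. Now $|a_0|=|a_n|$, and Jensen's formula gives
$\norm p_0=|a_n|$ and $\norm{Q_n}_0=1$. Since $\norm{Q_n}_2^2=2$, we obtain
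\[
 \sum_{k=0}^n|a_k|^2=\norm p_2^2=2\norm p_0^2=|a_0|^2+|a_n|^2.
\]
Thus $a_k=0$ for $0<k<n$.
\end{proof}

\subsection{Extremals for relative entropy}

For a nonzero polynomial $f$ and $0<s<\infty$, let
\[
 E_s(f):=\int_\T\frac{|f|^s}{\norm f_s^s}\log\frac{|f|^s}{\norm f_s^s}\dd m
 =s^2\frac{\mathrm d}{\mathrm ds}\log\norm f_s,
\]
where $0\log0=0$ and the second equality comes from differentiating
$\int_\T|f|^s\dd m$ under the integral sign. The inequality in the next
statement is \cite[Corollary~7.5]{Zha26}. For $s=2$, the inequality and its
equality cases are due to Lei and Zhang \cite[Theorem~1.3]{LZ26}.

\begin{cor}\label{cor:entropy}
Let $p$ be as in \eqref{eq:p}, and let $0<s<\infty$. Then $E_s(p)\ge E_s(Q_n)$,
with equality if and only if $p(z)=c(z^n-\omega)$ with $c\ne0$ and $|\omega|=1$.
\end{cor}

\begin{proof}
Take $b$ and $h$ from \eqref{eq:h}. Since $h$ is bounded and vanishes for large
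$x$, we may differentiate the identity in \eqref{eq:gap} with respect to $t$ at
$t=s$. This gives
\[
 \frac{b^s}{s^2}\bigl(E_s(p)-E_s(Q_n)\bigr)
 =b^{s-1}\Lambda'(s)
 =\int_0^\infty\log\frac xb\;h(x)\,x^{s-1}\dd x.
\]
The integrand is nonnegative, so $E_s(p)\ge E_s(Q_n)$. Equality forces $h=0$
almost everywhere, and the proof of Corollary~\ref{cor:equality} then shows
that $p(z)=c(z^n-\omega)$. Conversely, $\Lambda$ is constant for these
polynomials, so $\Lambda'(s)=0$.
\end{proof}

\begin{thebibliography}{HLP52}

\bibitem[AM21]{AM21}
J.~Agler and J.~E. McCarthy,
\emph{The Krzy\.z conjecture and an entropy conjecture},
J. Anal. Math. \textbf{144} (2021), 207--226.

\bibitem[Are82]{Are82}
V.~V. Arestov,
\emph{On integral inequalities for trigonometric polynomials and their derivatives},
Math. USSR-Izv. \textbf{18} (1982), 1--17.

\bibitem[HLP52]{HLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya,
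\emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[Lax44]{Lax44}
P.~D. Lax,
\emph{Proof of a conjecture of P.~Erd\H{o}s on the derivative of a polynomial},
Bull. Amer. Math. Soc. \textbf{50} (1944), 509--513.

\bibitem[LZ26]{LZ26}
J.~Lei and T.~Zhang,
\emph{Proof of the Agler--McCarthy entropy conjecture},
preprint, 2026, arXiv:2605.03949.

\bibitem[MP89]{MP89}
V.~D. Milman and A.~Pajor,
\emph{Isotropic position and inertia ellipsoids and zonoids of the unit ball of a normed $n$-dimensional space},
Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math.,
vol.~1376, Springer, 1989, pp.~64--104.

\bibitem[NP00]{NP00}
F.~L. Nazarov and A.~N. Podkorytov,
\emph{Ball, Haagerup, and distribution functions},
Complex Analysis, Operators, and Related Topics, Oper. Theory Adv. Appl.,
vol.~113, Birkh\"auser, 2000, pp.~247--267.

\bibitem[OR74]{OR74}
P.~J. O'Hara and R.~S. Rodriguez,
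\emph{Some properties of self-inversive polynomials},
Proc. Amer. Math. Soc. \textbf{44} (1974), 331--335.

\bibitem[Vis45]{Vis45}
C.~Visser,
\emph{A simple proof of certain inequalities concerning polynomials},
Nederl. Akad. Wetensch. Proc. \textbf{48} (1945), 276--281.

\bibitem[Zha26]{Zha26}
T.~Zhang,
\emph{Baernstein's quasi-norm monotonicity conjecture for polynomials with unimodular zeros},
preprint, 2026, arXiv:2610.02009.

\end{thebibliography}

\end{document}
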